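\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Er}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\call}{\mathcal{L}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\tr}{\tilde r}
\newcommand{\tR}{\tilde R}
\newcommand{\hk}{\hat\kappa}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The Thual-Fauve pulse: the complete branch and its stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-humped pulses $e^{i\omega t}U(x)$ of the quintic complex
Ginzburg-Landau equation
\[
u_t=(1+i\alpha_0)u_{xx}-\mu u+4(1+i\alpha_1)|u|^2u-3(1+i\alpha_2)|u|^4u,
\quad x\in\Er,
\]
when the $\alpha_j$ are small. Apart from a possible exception for
$\mu=O(|\alpha|)$, they form a single branch, parametrized by the mass
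$M\in(0,\infty)$. This branch has at most one fold. A pulse is stable if
$d\mu/dM<0$ and unstable if $d\mu/dM>0$, with no restriction on its width.

In particular, the pulses of de Mottoni and Schatzman and those found
formally by Malomed and Nepomnyashchy lie on one branch, as the former
authors suggested. For $\alpha_0=\alpha_2=0$ the stable pulses exist
exactly for $1-4\alpha_1^2<\mu<\mu_c$, where
$\mu_c-1+4\alpha_1^2\sim4\pi^2\alpha_1^2/(3\ln(1/|\alpha_1|))$. This
corrects the range of stability given previously.
\end{abstract}

\maketitle

\section{Introduction}

Thual and Fauve \cite{TF} observed numerically that the quintic complex
Ginzburg-Landau equation has stable localized solutions. After a change of
units and a uniform rotation of the phase, their equation reads
\begin{equation}\label{cgl}
u_t=(1+i\alpha_0)u_{xx}-\mu u+4(1+i\alpha_1)|u|^2u-3(1+i\alpha_2)|u|^4u,
\end{equation}
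with $\mu>0$ and $\alpha=(\alpha_0,\alpha_1,\alpha_2)\in\Er^3$. We write
$\ve=|\alpha|$. For $\alpha=0$ there is a pulse for each $\mu\in(0,1)$, and
it is unstable. As $\mu$ tends to $1$, it develops a long shelf, bounded by
two fronts, on which $|u|$ is close to $1$.

De Mottoni and Schatzman \cite{dMS} gave a rigorous analysis of this
regime. Their parameters are $\nu=1-\mu$, $m=3\mu/16$ and
$L=\frac14\ln(4/\nu)$. In the simplified case $\alpha_0=\alpha_2=0$, they
constructed pulses for $\nu$ small and
$|\alpha_1|\le\frac12\sqrt\nu\,(1-CL^{-p})$. They followed the unstable
eigenvalue for widths bounded by a power of $L$, and found that it changes
sign. On the other side of the curve $\nu=4\alpha_1^2$, Malomed and
Nepomnyashchy \cite{MN} had obtained by formal asymptotics pulses whose
width is proportional to $1/(4\alpha_1^2-\nu)$. Whether the two families
form a single branch is left open in \cite{dMS}. We answer this question
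by describing the whole bifurcation diagram, for all small $\alpha\in\Er^3$.

By a \emph{pulse} we mean a solution $e^{i\omega t}U(x)$ of \eqref{cgl},
for some $\mu>0$ and $\omega\in\Er$, such that $0\ne U\in H^2(\Er)$ and
$|U|$ is nondecreasing to the left of some point and nonincreasing to its
right. Pulses which differ by a translation or a constant phase are
identified. The \emph{mass} is $M=\int|U|^2dx$. We call the pulse
\emph{moderate} if $|U|^2\le5/4$.

\begin{theorem}[The branch]\label{thm:branch}
There exist $\ve_0,K>0$ such that for $\ve\le\ve_0$ the following holds.
For every $M>0$ there is exactly one moderate pulse of mass $M$. Its
parameters $\mu(M)$ and $\omega(M)$ are analytic in $M$, and $\mu(0+)=0$.
Every pulse with $\mu\ge K\ve$ is moderate.
\end{theorem}

The shape of the branch is governed by the quadratic form
\begin{equation}\label{chi}
\chi(\alpha)=\tfrac1{48}(\alpha_0+8\alpha_1-9\alpha_2)
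\bigl(\pi^2(4\alpha_1-3\alpha_2-\alpha_0)+21\alpha_0-9\alpha_2\bigr).
\end{equation}

\begin{theorem}[The fold]\label{thm:fold}
\textup{(i)} For all small $\alpha$, the derivative $\mu'(M)$ has at most
one zero $M_c$, and $\mu''(M_c)<0$. In particular
$\mu_\infty=\lim_{M\to\infty}\mu(M)$ exists, and there are at most two
moderate pulses for each $\mu$.

\textup{(ii)} Fix $\delta_0>0$, and let $|\chi(\alpha)|\ge\delta_0\ve^2>0$
with $\ve$ small, depending on $\delta_0$. Then $M_c$ exists if and only if
$\chi(\alpha)>0$. In that case, as $\ve\to0$,
\[
M_c\sim\ln\frac1\ve,\qquad
\mu(M)-\mu_\infty\sim\frac{2\chi(\alpha)}M
\quad\text{for }M_c\le M=o(\ve^{-2}).
\]
\end{theorem}

Let $\call$ be the linearization of \eqref{cgl} at the pulse, in the frame
rotating with frequency $\omega$. It acts on the complexification of
$L^2(\Er;\Er^2)$, and its kernel contains $iU$ and $U'$.

\begin{theorem}[Stability]\label{thm:stab}
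For all small $\alpha$ and all $M>0$ the following holds.
\begin{enumerate}
\item[(i)] If $\mu'(M)>0$, then $\call$ has exactly one eigenvalue with
positive real part. It is real and simple.
\item[(ii)] If $\mu'(M)\le0$, the spectrum of $\call$ meets
$\{\Re\lambda\ge0\}$ only at $0$.
\item[(iii)] If $\mu'(M)<0$, then $0$ is a semisimple double eigenvalue, and
the pulse is stable: a solution which starts $H^1$-close to $U$ converges
exponentially to $e^{i(\omega t+\phi_0)}U(\cdot-x_0)$ for some $\phi_0,x_0$.
\end{enumerate}
\end{theorem}

In the simplified case the end of the branch is known exactly.

\begin{theorem}[The simplified equation]\label{thm:simple}
Let $\alpha_0=\alpha_2=0$, and let $\alpha_1\ne0$ be small. Then
$\mu_\infty=1-4\alpha_1^2$, and there is a number
\[
\nu_c=4\alpha_1^2\Bigl(1-\frac{\pi^2+o(1)}{3\ln(1/|\alpha_1|)}\Bigr)
\]
such that, for $\nu=1-\mu\le1-K|\alpha_1|$, equation \eqref{cgl} has
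\begin{itemize}
\item no pulse if $\nu<\nu_c$, and exactly one if $\nu=\nu_c$;
\item exactly two pulses if $\nu_c<\nu<4\alpha_1^2$, of which the one with
larger mass is stable and the other is unstable;
\item exactly one pulse, which is unstable, if $\nu\ge4\alpha_1^2$.
\end{itemize}
Moreover $0<\mu(M)-\mu_\infty\le C\alpha_1^4e^{-c\alpha_1^2M}$ for
$M\ge\alpha_1^{-2}$, with absolute constants $c,C>0$.
\end{theorem}

Thus the inverse law of \cite{MN} holds from the fold up to widths
$o(\alpha_1^{-2})$, and fails for widths much larger than $\alpha_1^{-2}$.

Theorem~\ref{thm:simple} also corrects \cite[Section 5]{dMS}, where the
stable range is placed below $\frac12\sqrt\nu$, starting from
$|\alpha_1|\approx\frac12\sqrt\nu\,(1-\pi^2/48L^2)$. In fact no pulse is
stable when $|\alpha_1|\le\frac12\sqrt\nu$, and stability is gained at a
fold. The small eigenvalue computed in \cite{dMS} is consistent with our
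results. The discrepancy comes from a term of relative order $1/L$, which
is dropped there when the critical width is converted into a value of
$\alpha_1$. For general coefficients, \eqref{chi} differs from the criterion
of \cite[Section 6]{dMS} in two ways: it depends on $\alpha_0$, and the
term $-9\alpha_2$ in the last factor has the opposite sign.

Here is the mechanism, in heuristic terms. The two fronts attract each
other with a force of order $e^{-2M}$. Each front also selects a wave number
of order $\ve$, and these two wave numbers are opposite. Matching them
across the shelf shifts the frequency by an amount of order $\ve/M$, which
acts back on the fronts. Hence $\mu\approx\mu_\infty-4e^{-2M}+2\chi/M$.

For $M\gtrsim\ve^{-2}$ this expansion is no longer valid, because the phase
obeys a nonlinear equation of Burgers type on the shelf. We therefore do not
perturb from an ansatz. We work at an arbitrary pulse, and use a positive
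solution of the adjoint equations to separate the slow phase from the
amplitude. In the associated weighted norm all constants are independent of
the width.

Section~\ref{sec:scalar} gives a priori information and treats bounded
masses. Section~\ref{sec:shelf} introduces the adjoint solution.
Sections~\ref{sec:exist} to~\ref{sec:simple} prove the four theorems in
order. The appendix collects the bounds on Green functions that we use.

The picture of a pulse as two interacting fronts, stabilized by their
phases, goes back to the formal work of \cite{MN} and of Hakim, Jakobsen and
Pomeau \cite{HJP,HP}. The appearance of pulses through a fold was also
derived by an approximate matching in \cite{DAT}. The explicit fronts are due
to van Saarloos and Hohenberg \cite{SH}. On the rigorous side, besides
\cite{dMS}, Kapitula \cite{Ka} studied fronts near the real equation, and
Kapitula and Sandstede \cite{KS} proved the stability of pulses in the
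opposite limit, near the Schr\"odinger equation. For given coefficients the
spectrum can be computed numerically, see \cite{GZL}. Our function $\cald$
in Section~\ref{sec:stab} is a variant of the Evans function \cite{AGJ}.

Our results are perturbative in $\alpha$, and $\ve_0$ is not explicit. We do
not treat solutions with several humps, and we do not exclude pulses with
$\max|U|^2>5/4$ when $\mu<K\ve$.

\section{The scalar limit and the shape of the pulses}\label{sec:scalar}

We write $X\lesssim Y$ or $X=O(Y)$ when $|X|\le CY$ with an absolute
constant, and $X\asymp Y$ when both $X\lesssim Y$ and $Y\lesssim X$. The
profile of a pulse solves
\begin{equation}\label{U}
U''=F(|U|^2)U,\qquad F(\rho)=\Lambda-A\rho+B\rho^2,
\end{equation}
where
\[
\Lambda=\frac{\mu+i\omega}{1+i\alpha_0},\qquad
A=4\,\frac{1+i\alpha_1}{1+i\alpha_0},\qquad
B=3\,\frac{1+i\alpha_2}{1+i\alpha_0}.
\]
The indices $1$ and $2$ on $F,\Lambda,A,B$ denote real and imaginary parts.
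Thus $\mu=\Lambda_1-\alpha_0\Lambda_2$. With $U=re^{i\phi}$, $\rho=r^2$,
$q=\phi'$ and $j=\rho q$, equation \eqref{U} becomes
\begin{equation}\label{rj}
r''=rF_1(\rho)+j^2/r^3,\qquad j'=\rho F_2(\rho).
\end{equation}

\begin{lemma}\label{lem:even}
A pulse does not vanish, and it is even after a translation. For small
$\ve$, its height $\rho_0=\rho(0)$ satisfies $\rho_0\le2$,
$\mu\lesssim\rho_0$ and $|\Lambda_2|\lesssim\ve\rho_0$. For $x\ge0$,
\begin{equation}\label{energy}
r'(x)^2=\int_0^{\rho(x)}(F_1+q^2)\,d\rho .
\end{equation}
\end{lemma}

\begin{proof}
The function $|U|^2$ is analytic. It is therefore strictly monotone on each
side of its maximum, which we place at $0$, and it has no zero. Since
$\mu>0$, we have $\Lambda\notin(-\infty,0]$, so the origin is a hyperbolic
equilibrium of \eqref{U}. Its stable manifold has real dimension two, and
the nonzero solutions on it differ by translations and rotations. Hence
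$U(-x)=e^{i\phi_0}U(x+x_0)$. Comparing the maxima gives $x_0=0$, and then
$e^{i\phi_0}=1$.

Integrating $j'$ gives $\int\rho F_2\,dx=0$, so that
$|\Lambda_2|\lesssim\ve(\rho_0+\rho_0^2)$. Also $F_1(\rho_0)\le0$, because
$r''(0)\le0$ and $j(0)=0$. The stated bounds follow. Finally,
\eqref{energy} is obtained by multiplying \eqref{rj} by $2r'$.
\end{proof}

For $\alpha=0$ and $0<\mu<1$ the real pulse is
$\sqrt\mu\,v_\mu(\sqrt\mu\,x)$, where
\[
v_\mu^2=\bigl(1+\sqrt{1-\mu}\,\cosh2x\bigr)^{-1},\qquad
v_\mu''=v_\mu-4v_\mu^3+3\mu v_\mu^5 .
\]
Its mass is $\operatorname{artanh}\sqrt\mu$. The function $v_\mu$ is also
defined for $\mu=0$. For $\mu=1$ there is a front $\tr$, which decreases
from $1$ to $0$ and solves $\tr'=-\tr(1-\tr^2)$. We fix $\rho_*=0.995$,
normalize $\tr(0)^2=\rho_*$, and put $\tR=\tr'(0)<0$. When $\rho_0>\rho_*$,
the \emph{half-width} $\ell>0$ of a pulse is defined by $\rho(\ell)=\rho_*$.

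\begin{lemma}\label{lem:compact}
Consider a sequence of pulses with $\ve\to0$. Assume that they are all
moderate, or that $\ve/\mu\to0$. Along a subsequence, one of the following
holds.
\begin{enumerate}
\item[(a)] $\mu\to\mu_*\in[0,1)$, $\omega/\mu\to0$, and
$\mu^{-1/2}U(\mu^{-1/2}\,\cdot)\to v_{\mu_*}$ in $H^2$, if $U(0)>0$.
\item[(b)] $\Lambda\to1$, $\ell\to\infty$, and the functions
$r-\tr(\cdot-\ell)$, $r'-\tr'(\cdot-\ell)$ and $q$ tend to $0$ uniformly on
$[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\Lambda/\mu\to1$. By Lemma~\ref{lem:even} this is clear
if $\ve/\mu\to0$, or if $\mu\gtrsim\rho_0$. Suppose then that the pulses are
moderate and that $\mu/\rho_0\to0$. The functions
$\rho_0^{-1/2}U(\rho_0^{-1/2}x)$ converge locally to the solution of
\[
v''=-4v^3+3\bar\rho v^5,\qquad v(0)=1,\quad v'(0)=0,
\]
for some $\bar\rho\le5/4$. This solution has a simple zero, which
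contradicts the monotonicity of $|U|$.

Now let $\mu\to\mu_*$. The functions $\mu^{-1/2}U(\mu^{-1/2}x)$ have height
bounded below, and their tails lie on stable manifolds which converge. After
a translation and a rotation they converge, locally and in the right tail,
to the positive decaying solution of $v'^2=v^2(1-2v^2+\mu_*v^4)$. If
$\mu_*>1$, this solution is unbounded, which contradicts $\rho_0\le2$. If
$\mu_*<1$, it is a translate of $v_{\mu_*}$. Its nondegenerate maximum
persists and must be the center of the pulse, so (a) holds.

If $\mu_*=1$, the limit is $\tr$. Hence $\ell\to\infty$ and
$\liminf\rho_0\ge1$. By \eqref{energy} at $x=0$ we have
$\Lambda_1-A_1\rho_0/2+B_1\rho_0^2/3\le0$, that is
$(1-\rho_0)^2\le o(1)$. It remains to consider points $x\in[0,\ell]$ with
$\ell-x\to\infty$. By monotonicity, $|U(x+\cdot)|\to1$ locally uniformly.
Any limit of $U(x+\cdot)$ is then bounded and solves $U''=0$. Therefore
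$U'(x)\to0$, and (b) follows.
\end{proof}

\begin{lemma}\label{lem:narrow}
Let $M_1>0$, and let $\ve$ be small, depending on $M_1$. For each
$M\in(0,M_1]$ there is exactly one moderate pulse of mass $M$. It is
analytic in $M$, and $\mu(0+)=0$, $\mu'(M)>0$. The operator $\call$ has
exactly one eigenvalue with positive real part, which is real and simple.
\end{lemma}

\begin{proof}
Choose $\mu_1$ with $\tanh^2M_1<\mu_1<1$, and rescale as in (a). At
$\alpha=0$ and $\mu\in[0,\mu_1]$, the rescaled linearization is diagonal,
with entries
\[
\partial^2-1+12v_\mu^2-15\mu v_\mu^4\qquad\text{and}\qquad
\partial^2-v_\mu''/v_\mu .
\]
The kernel of the first is spanned by $v_\mu'$, which has one zero. So this
operator has exactly one positive eigenvalue, and it is invertible on even
functions. The second is nonpositive, with kernel spanned by $v_\mu$. The
unknown $\omega/\mu$ supplies the direction missing from its range.

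The implicit function theorem therefore gives a locally unique even solution
with $U(0)>0$, analytic in $(\mu,\alpha)$. It is a moderate pulse, because
the maximum of $v_\mu$ is nondegenerate and the tail lies on the stable
manifold. Its mass is an analytic function of $\sqrt\mu\in[0,\sqrt{\mu_1}]$,
which vanishes at $0$ and is $C^1$-close to $\operatorname{artanh}$. By
Lemma~\ref{lem:compact} there is no other moderate pulse with $M\le M_1$.
The spectral assertion follows by regular perturbation, since the double
eigenvalue $0$ is preserved by the symmetries.
\end{proof}

\section{The linearized equations on the shelf}\label{sec:shelf}

From now on the pulse is moderate and \emph{wide}, meaning that
$\ve+1/\ell$ is small. By Lemma~\ref{lem:compact}, this is the case when
$\ve+1/M$ is small. The symbol $o(1)$ denotes a quantity which tends to $0$
with $\ve+1/\ell$, uniformly over such pulses. \emph{No relation between
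$\ve$ and $\ell$ is assumed.} We put $z=\ell-x$. Integrals without limits are
over $[0,\ell]$, and
\[
|f|_\loc=\int e^{-z}|f|\,dx .
\]

The linearization of \eqref{rj}, with source terms, is
\begin{equation}\label{lin}
y''=Vy+a\kappa+f_1,\qquad\kappa'=by+f_2,
\end{equation}
where
\[
V=F_1+2\rho F_1'-3q^2,\qquad a=2j/r^3,\qquad b=2r(F_2+\rho F_2').
\]
On $[0,\ell]$ we have $|V-4|\le1/10$, $a=o(1)$ and $b=O(\ve)$.

\begin{lemma}\label{lem:adj}
There exist functions $W>0$ and $E$ on $[0,\ell]$ such that
\begin{equation}\label{adj}
W'=-aE,\quad E''=VE+bW,\quad W(\ell)=1,\quad E'(0)=E(\ell)=0,
\end{equation}
and $|E|+|E'|\lesssim\ve W$. For any solution of \eqref{lin}, the flux
$I=W\kappa+Ey'-E'y$ satisfies
\begin{equation}\label{flux}
I'=Wf_2+Ef_1,\qquad Ty=aI/W+f_1,
\end{equation}
where $Ty=W(y'/W)'-(V+aE'/W)y$.
\end{lemma}

\begin{proof}
Given a continuous $D$ with $|D|\le1/100$, put $W=\exp\int_x^\ell D$, and
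solve the linear boundary value problem for $E$. Lemma~\ref{lem:green} gives
$|E|+|E'|\lesssim\ve W$. The map $D\mapsto aE/W$ is thus a continuous
compact map of this ball into itself, and Schauder's theorem gives a fixed
point. The relations \eqref{flux} follow by differentiating $I$ and
eliminating $\kappa$.
\end{proof}

Lemma~\ref{lem:green} applies to $T$. Let $n,s,w$ be the solutions of $Ty=0$
defined there, and put $Y=n/W$, $\Phi=Y(0)s'(0)>0$. By part (iii) of that
lemma,
\begin{equation}\label{limits}
n,\,s=\tr'(-z)/\tR+o(1)\ \text{ for bounded }z,\qquad
w'(0)=-2+o(1),\qquad\Phi=e^{-(4+o(1))\ell}.
\end{equation}
If $y(\ell)=0$, Green's formula reads
\begin{equation}\label{green}
y'(\ell)-Y(0)y'(0)=\int Y\,Ty .
\end{equation}
If $y(0)=y(\ell)=0$, then $y'(\ell)=\int(s/W)Ty$.

The pair $(r',j')$ solves \eqref{lin} without sources, so its flux is a
constant $h$. Define
\[
N=\int W,\qquad Z(x)=\int_0^x\frac1W,\qquad Z=Z(\ell),\qquad
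\tilde q(\rho)=-\frac{A_2-B_2}2+\frac{B_2\rho}4 .
\]

\begin{lemma}\label{lem:h}
On $[0,\ell]$ we have
\begin{equation}\label{j}
\begin{aligned}
j'&=h/W+O(\ve)(|r'|+|r''|),\\
j&=hZ(x)+O(\ve)\bigl(r(0)-r+|r'|\bigr),
\end{aligned}
\end{equation}
together with $a=O(\ve)$ and $W'/W=O(\ve^2)$. Moreover
\begin{equation}\label{NZ}
\min(\ell,\ve^{-2})\lesssim N,Z\lesssim\ell e^{C\ve^2\ell},\qquad
\ell^2\le NZ\le\ell^2e^{C\ve^2\ell},\qquad hZ=\tilde q(1)+o(\ve).
\end{equation}
Finally $q=\tilde q(\rho)+o(\ve)$ when $x-\ell$ is bounded below.
\end{lemma}

\begin{proof}
The first relation in \eqref{j} is the definition of $h$. For the second,
integrate it, using one integration by parts in $\int(E/W)r''$ and the
monotonicity of $r$. Since $j(\ell)=-\int_\ell^\infty\rho F_2=O(\ve)$, we get
$|h|Z\lesssim\ve$. Hence $j=O(\ve)$ and $W'/W=O(\ve^2)$. The bounds on $N$
and $Z$ follow, with Cauchy-Schwarz for $NZ\ge\ell^2$.

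In particular $Z\to\infty$, so $h=o(\ve)$. For fixed $z$, \eqref{j} now gives
$F_2(1)=o(\ve)+O(\ve e^{-2z})$. As $z$ is arbitrary,
$\Lambda_2=A_2-B_2+o(\ve)$. Along the front,
$\rho\,dx=-d\rho/2(1-\rho)$. Therefore, when $x-\ell$ is bounded below,
\[
q=-\frac1\rho\int_0^\rho
\frac{A_2(1-\sigma)-B_2(1-\sigma^2)}{2(1-\sigma)}\,d\sigma+o(\ve)
=\tilde q(\rho)+o(\ve).
\]
The second relation in \eqref{j}, again with $z$ fixed and arbitrarily large,
gives the value of $hZ$.
\end{proof}

Applying \eqref{flux} to $(r',j')$, we may write
\begin{equation}\label{rprime}
r'=r'(\ell)s+y_s,\qquad Ty_s=ah/W,\qquad y_s(0)=y_s(\ell)=0,
\end{equation}
and Lemma~\ref{lem:green} gives $|y_s|+|y_s'|\lesssim\ve|h|/W$.

The next lemma shows that a second hump cannot appear along the branch.

\begin{lemma}\label{lem:strict}
We have $r'<0$ on $(0,\infty)$, and $d:=-r''(0)>0$.
\end{lemma}

\begin{proof}
Recall that $r'''=Vr'+aj'$. If $r''(0)=0$, then
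$r''''(0)=2j'(0)^2/r(0)^3$. This must be nonpositive, so $j'(0)=0$, and the
solution is constant. This is absurd.

On $[\ell,\infty)$ we have $r'<0$ by comparison with the front. Suppose that
$r'(x_1)=0$ with $0<x_1<\ell$. Then $r''(x_1)=0$ and $r'''(x_1)\le0$, so
$j(x_1)j'(x_1)\le0$. On $[0,x_1]$ put $v=r-r(x_1)\ge0$. Since
$|j'-j'(x_1)|\lesssim\ve v$,
\[
j(x)^2-j(x_1)^2\ge2j(x_1)\bigl(j(x)-j(x_1)\bigr)\ge-C\ve\int_x^{x_1}v .
\]
By \eqref{rj}, $v''\ge3v-C\ve\int_x^{x_1}v$. Multiply by $\cosh x$ and
integrate over $[0,x_1]$. The boundary terms vanish, because
$v'(0)=v(x_1)=v'(x_1)=0$. We obtain
$\int_0^{x_1}v\cosh x\ge(3-C\ve)\int_0^{x_1}v\cosh x$. Thus $v\equiv0$, which
contradicts analyticity.
\end{proof}

\section{Existence and uniqueness of pulses}\label{sec:exist}

For $(\Lambda,\alpha)$ near $(1,0)$, let $(r,j)(X;\Lambda)$ be the solution
of \eqref{rj} on the stable manifold of $U=0$ which is close to $(\tr,0)$
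for $X\ge0$ and has $\rho=\rho_*$ at $X=0$. It is real analytic in
$(\Lambda,\alpha)$. A wide pulse is of this form, with $X=x-\ell$, and it
satisfies
\begin{equation}\label{shoot}
r'(-\ell;\Lambda)=j(-\ell;\Lambda)=0 .
\end{equation}
Conversely, a solution of \eqref{shoot} extends to an even solution of
\eqref{U}.

Put $R(\Lambda)=r'(0;\Lambda)$, $J(\Lambda)=j(0;\Lambda)$ and
$c_0=1/(2|\tR|)$. Let $\partial_1,\partial_2$ be the derivatives in
$\Lambda_1,\Lambda_2$. At fixed $\rho\le\rho_*$, the formula
$j=-\int_x^\infty\rho F_2$ gives $\partial_1q=O(\ve)$ and
$\partial_2q=\ln(1-\rho)/2\rho+o(1)$. By \eqref{energy},
$R^2=\int_0^{\rho_*}(F_1+q^2)\,d\rho$. Hence, at a wide pulse,
\begin{equation}\label{RJ}
\begin{gathered}
\partial_1R=-c_0\rho_*+o(1),\qquad
\partial_2R=-c_0\int_0^{\rho_*}\tilde q\,\frac{\ln(1-\rho)}\rho\,d\rho+o(\ve),\\
\partial_2^2R=-\gamma+o(1),\qquad\partial_1J=O(\ve),\qquad\partial_2J=O(1),
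\end{gathered}
\end{equation}
where $\gamma=|\tR|^{-1}\int_0^{\rho_*}(\ln(1-\rho)/2\rho)^2d\rho>0$.

\begin{lemma}\label{lem:two}
To each wide pulse correspond numbers
\[
c=c_0+o(1),\quad G=c_0\Gamma+o(\ve),\quad N_*=(1+o(1))N,\quad G_*=O(\ve N),
\]
where $\Gamma=\alpha_0+\frac{\pi^2}{12}(A_2-B_2)-\frac14B_2$, with the
following property. Let $\dot\mu,\dot\omega$ be real, and
$\dot\Lambda=(\dot\mu+i\dot\omega)/(1+i\alpha_0)$. Let $(y,\kappa)$ solve
\eqref{lin} with $f_1=\dot\Lambda_1r+g_1$, $f_2=\dot\Lambda_2\rho+g_2$ and
\[
y(\ell)=0,\qquad y'(\ell)=dR(\dot\Lambda)+g_3,\qquad
\kappa(\ell)=dJ(\dot\Lambda)+g_4 .
\]
Then
\begin{align}
c\dot\mu+G\dot\omega&=-Y(0)y'(0)+g_3-\int Yg_1
+O(\ve)\bigl(|g_4|+|g_1|_\loc+|g_2|_\loc\bigr),\label{eq1}\\
G_*\dot\mu+N_*\dot\omega&=-I(0)+g_4-\int(Wg_2+Eg_1).\label{eq2}
\end{align}
\end{lemma}

\begin{proof}
Integrating \eqref{flux} from $\ell$, we find
$I=I^\Lambda+g_4-\int_x^\ell(Wg_2+Eg_1)$, where
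\begin{equation}\label{ILambda}
I^\Lambda(x)=dJ(\dot\Lambda)-\int_x^\ell
\bigl(W\rho\dot\Lambda_2+Er\dot\Lambda_1\bigr).
\end{equation}
At $x=0$ this is \eqref{eq2}, with
$G_*\dot\mu+N_*\dot\omega:=-I^\Lambda(0)$. The estimates of $G_*$ and $N_*$
hold because $N\to\infty$ and $\int W\rho=(1+o(1))N$.

Substituting $I$ in \eqref{green} gives \eqref{eq1}, with
\[
c\dot\mu+G\dot\omega:=\dot\Lambda_1\int Yr-dR(\dot\Lambda)
+\int YaI^\Lambda/W .
\]
The integrands decay exponentially in $z$, so we may pass to the limit with
\eqref{limits} and Lemma~\ref{lem:h}. First,
$\int Yr\to c_0(1-\rho_*)$. Next, for bounded $z$ the coefficient of
$\dot\Lambda_2$ in $I^\Lambda$ tends to
$-\int_{-z}^\infty\tr^2=\frac12\ln(1-\rho)$. Together with \eqref{RJ}, this
shows that the linear form above is
\[
c_0(1+o(1))\dot\Lambda_1
+c_0\Bigl(\int_0^1\tilde q\,\frac{\ln(1-\rho)}\rho\,d\rho+o(\ve)\Bigr)
\dot\Lambda_2 .
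\]
The integral equals $\frac{\pi^2}{12}(A_2-B_2)-\frac14B_2$. Finally
$(1+\alpha_0^2)\dot\Lambda=\dot\mu+\alpha_0\dot\omega
+i(\dot\omega-\alpha_0\dot\mu)$, which gives the values of $c$ and $G$.
\end{proof}

\begin{lemma}\label{lem:local}
Near a wide pulse, the solutions of \eqref{shoot} form an analytic curve
$\ell\mapsto\Lambda(\ell)$, and they are moderate pulses. With a dot for
$d/d\ell$,
\begin{equation}\label{tangent}
c\dot\mu+G\dot\omega=Y(0)d,\qquad G_*\dot\mu+N_*\dot\omega=-h,\qquad
\dot M=2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The variation $(y,\kappa)$ of $(r,j)(X;\Lambda)$ in a direction
$\dot\Lambda$ satisfies the hypotheses of Lemma~\ref{lem:two} with all
$g_i=0$. If $y'(0)=\kappa(0)=0$, then \eqref{eq1} and \eqref{eq2} force
$\dot\Lambda=0$. So the implicit function theorem applies to \eqref{shoot}.
The nearby solutions have one hump by Lemma~\ref{lem:strict}, and they are
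moderate since $\rho_0=1+o(1)$.

Differentiating \eqref{shoot} along the curve gives $y'(0)=r''(0)$ and
$\kappa(0)=j'(0)$. Hence $I(0)=h$, and the first two relations follow.

Put $\Delta=|\dot\Lambda|$. These relations give
$\Delta\lesssim|h|/N+e^{-\ell}$, so $\Delta NZ=o(1)$ by \eqref{NZ}. By
\eqref{ILambda}, $|I|\lesssim\Delta N$. Lemma~\ref{lem:green} then yields
\[
\int|y|\lesssim d+\ve\Delta NZ+\Delta\ell=o(1).
\]
Also $\int_\ell^\infty|y|\lesssim\Delta$. Therefore
$\dot M=2\rho_0+4\int_0^\infty ry=2+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Choose $M_1$ large and $\ve_0$ small, so that the moderate pulses with
$M\ge M_1$ are wide, and Lemma~\ref{lem:narrow} applies up to the mass
$M_1+1$. Fix $\alpha$, and let $\Sigma$ be the set of pairs $(\Lambda,\ell)$
of moderate pulses with $M>M_1$.

By Lemma~\ref{lem:local}, $M:\Sigma\to(M_1,\infty)$ is a local
homeomorphism. It is also proper. Indeed, when $M$ is bounded, so is $\ell$;
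$\Lambda$ stays near $1$; and \eqref{shoot} and the monotonicity of $r$ pass
to the limit. Hence the number of preimages is constant. It equals one at
$M_1+1$, by Lemma~\ref{lem:narrow}.

If no constant $K$ existed, there would be pulses with $\ve\to0$,
$\ve/\mu\to0$ and $\rho_0>5/4$. Both alternatives of
Lemma~\ref{lem:compact} exclude this.
\end{proof}

\section{The fold}\label{sec:fold}

\begin{lemma}\label{lem:slope}
Along the wide part of the branch,
\begin{equation}\label{slope}
\dot\mu=(2\tR^2+o(1))\Phi-\frac{\chi(\alpha)+o(\ve^2)}{NZ}.
\end{equation}
\end{lemma}

\begin{proof}
Eliminating $\dot\omega$ from \eqref{tangent}, we get
$(c_0+o(1))\dot\mu=Y(0)d+Gh/N_*$. By \eqref{rprime},
\[
Y(0)d=|R|\Phi+O\bigl(\ve Y(0)|h|/W(0)\bigr)=|R|\Phi+o(\ve^2/NZ).
\]
By \eqref{NZ}, $Gh/N_*=c_0(\Gamma\tilde q(1)+o(\ve^2))/NZ$. Finally
$A_2=4(\alpha_1-\alpha_0)+O(\ve^3)$ and $B_2=3(\alpha_2-\alpha_0)+O(\ve^3)$,
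so that $\Gamma\tilde q(1)=-\chi(\alpha)+O(\ve^4)$.
\end{proof}

Formula \eqref{slope} does not give the sign of $\dot\mu$ when $\chi$
degenerates. The next lemma needs no assumption on $\chi$.

\begin{lemma}\label{lem:concave}
If $\dot\mu=0$ at a wide pulse, then $\ddot\mu<0$.
\end{lemma}

\begin{proof}
Let $(y,\kappa)$ and $(y_2,\kappa_2)$ be the first and second derivatives of
$(r,j)(X;\Lambda(\ell))$ with respect to $\ell$, at fixed $X$. Let
$\Delta=|\dot\Lambda|$. By \eqref{tangent},
\begin{equation}\label{atfold}
|\dot\Lambda_1|\lesssim\ve\Delta,\qquad|h|\asymp N\Delta,\qquad
|G|\Delta\asymp Y(0)d .
\end{equation}
By \eqref{ILambda}, $|I|/W\lesssim\Delta(1+z)e^{C\ve^2z}$. Write
$y=-d\,w/w'(0)+y_\flat$, where
\[
Ty_\flat=aI/W+\dot\Lambda_1r,\qquad y_\flat'(0)=y_\flat(\ell)=0 .
\]
Lemma~\ref{lem:green} and \eqref{rprime} give
\begin{equation}\label{crude}
\begin{gathered}
|y_\flat|+|y_\flat'|\lesssim\ve\Delta e^{z/20},\qquad
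d\lesssim s'(0)+\ve\Delta e^{\ell/20},\\
|\kappa|\lesssim\Delta(1+z)e^{C\ve^2z}+|y|+|y'| .
\end{gathered}
\end{equation}
Since $a(0)=0$ and $V(0)=4+o(1)$,
\begin{equation}\label{ypp}
y''(0)=V(0)y(0)+\dot\Lambda_1r(0)
=(2+o(1))d+O\bigl(|y_\flat(0)|+\ve\Delta\bigr).
\end{equation}

The pair $(y_2,\kappa_2)$ satisfies the hypotheses of Lemma~\ref{lem:two},
with $\ddot\Lambda$ in place of $\dot\Lambda$, and with
\begin{align*}
g_1&=2\kappa^2/r^3+O\bigl(y^2+\ve|y\kappa|+\ve\Delta|y|\bigr),&
g_2&=O\bigl(\ve y^2+\Delta|y|\bigr),\\
g_3&=-(\gamma+o(1))\Delta^2,&g_4&=O(\Delta^2).
\end{align*}
Differentiate \eqref{shoot} twice, and use $r'''(0)=j''(0)=0$. This gives
$y_2'(0)=2y''(0)$ and $\kappa_2(0)=2\kappa'(0)$. As $W'(0)=0$, the flux of
$(y_2,\kappa_2)$ at $0$ is $2I'(0)+2E''(0)y(0)$.

By \eqref{crude}, $|y^2+y'^2|_\loc=o(\Phi+\Delta^2)$ and
$|\kappa^2|_\loc\lesssim\Delta^2+o(\Phi)$. The term $2\kappa^2/r^3$ has a
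favorable sign in \eqref{eq1}. Thus \eqref{eq1} and \eqref{eq2} yield
\begin{align}
c\ddot\mu+G\ddot\omega&\le-2Y(0)y''(0)-\gamma\Delta^2+o(\Phi+\Delta^2),
\label{dd1}\\
|\ddot\omega|&\lesssim\ve|\ddot\mu|+\frac1N\Bigl(\Delta W(0)+\Delta^2
+|E''(0)y(0)|+\int W\bigl(\ve y^2+\ve\kappa^2+\Delta|y|\bigr)\Bigr).
\label{dd2}
\end{align}

\textbf{Case 1: $\Delta\ge e^{-\ell}$.} We have $\Delta\lesssim1$ and
$Y(0)\lesssim e^{-1.8\ell}$. By \eqref{crude}, the quantities $d$, $y$,
$\kappa$ and $y''(0)$ are $O(\Delta e^{\ell/20})$. Hence
$|G|\lesssim e^{-1.7\ell}$ by \eqref{atfold}, and
$|\ddot\omega|\lesssim\ve|\ddot\mu|+\Delta e^{\ell/2}$ by \eqref{dd2}. So
$\Phi$ and $Y(0)y''(0)$ are $o(\Delta^2)$, and
$G\ddot\omega=o(|\ddot\mu|+\Delta^2)$. Now \eqref{dd1} gives $\ddot\mu<0$.

\textbf{Case 2: $\Delta<e^{-\ell}$.} By \eqref{rprime}, \eqref{j} and
\eqref{atfold},
\[
|a|+|V-V(0)|\lesssim e^{-1.9z}+e^{-\ell/2}.
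\]
The integral of this bound is $O(1)$. Therefore $W\asymp1$,
$N\asymp Z\asymp\ell$ and $|h|\asymp\ell\Delta$. Moreover,
Lemma~\ref{lem:green}(ii) applies to $T$ and to $\partial^2-V$, with
$k=\sqrt{V(0)}$. Put $\tau=e^{-k\ell}$, so that $Y(0)\asymp s'(0)\asymp\tau$
and $\Phi\asymp\tau^2$. Using \eqref{rprime} and \eqref{j} again, we obtain
\begin{equation}\label{flat}
|r'|+|r''|+|j|+|j'|\lesssim e^{-kz}+\ell^2\Delta .
\end{equation}

It follows that
\[
|y_s'(0)|\lesssim|h|\int e^{-kx}|a|\lesssim\ell\Delta(\ell\tau+\ell^2\Delta)
=o(\tau+\Delta),
\]
whence $Y(0)d=|R|\Phi+o(\Phi+\Delta^2)$. Next, $|a|(1+z)=o(1)$ by
\eqref{flat} and $a=O(\ve)$. Thus $y_\flat$ and $y_\flat'$ are $o(\Delta)$
uniformly, and \eqref{ypp} gives
\[
-2Y(0)y''(0)=-4|R|\Phi+o(\Phi+\Delta^2).
\]

It remains to estimate $G\ddot\omega$. The function $E'$ vanishes at $0$, is
$O(\ve)$ at $\ell$, and solves
\[
(\partial^2-V)E'=V'E+(bW)'=O(\ve)\bigl(e^{-kz}+\ell^2\Delta\bigr).
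\]
Hence $|E''(0)|\lesssim\ve(\ell\tau+\ell^2\Delta)$. We also have
$|y|+|y'|\lesssim\tau e^{-kx}+\Delta$ and
$|\kappa|\lesssim\tau e^{-kx}+\ell\Delta$. So \eqref{dd2} becomes
\[
|\ddot\omega|\lesssim\ve|\ddot\mu|+\Delta/\ell+\ve\Phi .
\]
Since $G=O(\ve)$ and $|G|\Delta\lesssim\Phi+\Delta^2$, we get
$G\ddot\omega=o(|\ddot\mu|+\Phi+\Delta^2)$. Then \eqref{dd1} gives
$\ddot\mu<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
By Lemmas~\ref{lem:narrow}, \ref{lem:local} and~\ref{lem:concave}, every
critical point of $\mu(M)$ is a nondegenerate maximum. So there is at most
one. As $\mu$ is bounded, this proves (i).

Let $\chi\le-\delta_0\ve^2$. Then $\dot\mu>0$ for large $\ell$ by
\eqref{slope}, and Lemma~\ref{lem:narrow} covers the remaining masses.

Let $\chi\ge\delta_0\ve^2$. For fixed $\alpha$, $\Phi NZ\to0$ as
$\ell\to\infty$. So $\dot\mu$ is eventually negative, and there is a fold
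$\ell_c$. By Lemma~\ref{lem:narrow}, $\ell_c\to\infty$ as $\ve\to0$. At the
fold $\Phi\asymp\chi/NZ$, and $\ln(NZ)=o(\ell_c)$. By \eqref{limits},
$\ell_c\sim\frac12\ln(1/\ve)$. Note also that $M\sim2\ell$.

Now let $\ell_c\le\ell=o(\ve^{-2})$, and integrate \eqref{slope} from $\ell$
to $\infty$. By \eqref{NZ}, $\int_\ell^\infty d\ell'/NZ\sim1/\ell$. To bound
the integral of $\Phi$, fix $\eta>0$. On $[\ell,(1+\eta)\ell]$ we have
$\dot\mu\le0$, so $\Phi\lesssim\chi/\ell^2$, and this interval contributes
$O(\eta\chi/\ell)$. The rest contributes
$e^{-(4+o(1))(1+\eta)\ell}=o(\chi/\ell)$. As $\eta$ is arbitrary,
$\mu-\mu_\infty\sim\chi/\ell$.
\end{proof}

\section{Stability of the pulses}\label{sec:stab}

The linearized operator is
\[
\call v=(1+i\alpha_0)\bigl(v''-F(\rho)v-2F'(\rho)\Re(\bar Uv)U\bigr).
\]
It is sectorial, and it is a relatively compact perturbation of an operator
with spectrum in $\Re\lambda\le-\mu$. So its spectrum in $\Re\lambda>-\mu$
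consists of isolated eigenvalues of finite multiplicity. Write
$v=(y+ir\theta)e^{i\phi}$, where $y$ and $\theta$ become complex valued after
complexification. The even and odd eigenfunctions can be studied separately
on $x\ge0$.

\begin{lemma}\label{lem:small}
For a wide pulse, every eigenvalue with $\Re\lambda\ge0$ is $o(1)$.
\end{lemma}

\begin{proof}
Let $\tilde V=1-12\tr^2+15\tr^4$. In the variables $(y,r\theta)$, the
sesquilinear form of $-\call$ differs by $o(1)\|v\|_{H^1}^2$ from the form
$\mathcal Q$ of
\[
\operatorname{diag}\bigl(-\partial^2+\tilde V(|x|-\ell),\,
-\partial^2+r''/r\bigr).
\]
The second entry is nonnegative, since $r>0$. The operator
$-\partial^2+\tilde V$ is nonnegative, since it annihilates $\tr'<0$. A
partition of unity at scale $\ell$ then shows that the first entry is at
least $-o(1)$. For an eigenfunction with $\|v\|_{L^2}=1$ we thus have
\[
\lambda=-\mathcal Q+o(1)\|v\|_{H^1}^2,\qquad\mathcal Q\ge-o(1),\qquad
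\|v\|_{H^1}^2\lesssim1+\mathcal Q .
\]
If $\Re\lambda\ge0$, these relations give $\mathcal Q=o(1)$ and
$\lambda=o(1)$.
\end{proof}

In the rest of this section $\Re\lambda\ge0$, and $o(1)$ tends to $0$ with
$\ve+1/\ell+|\lambda|$. We write the eigenvalue problem as
$\call v=(1+\alpha_0^2)\lambda v$, and put $\kappa=\rho(\theta'+ay)$,
$\Omega=\lambda\theta$. We obtain the system
\begin{equation}\label{ev}
\begin{aligned}
y''&=(V+\lambda)y+a\kappa+\alpha_0r\Omega+g_1,\\
\kappa'&=(b-\alpha_0\lambda r)y+\rho\Omega+g_2,\\
\Omega'&=\lambda(\kappa/\rho-ay)+g_3,
\end{aligned}
\end{equation}
with all $g_i=0$. The conditions at the origin are
\begin{equation}\label{parity}
y'(0)=\kappa(0)=0\quad\text{(even)},\qquad
y(0)=\Omega(0)=0\quad\text{(odd)}.
\end{equation}

On $[\ell,\infty)$, the decaying solutions of the eigenvalue equation form a
plane, which is analytic in $\lambda$ and continuous in $(\Lambda,\alpha)$.
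At $\lambda=0$ this plane is spanned by $U'$ and $iU$. It is therefore
parametrized by $\xi=y(\ell)/R$ and $\theta(\ell)$, and it is described by
\begin{equation}\label{outer}
\begin{pmatrix}y'(\ell)\\\kappa(\ell)\end{pmatrix}
=\xi\begin{pmatrix}r''(\ell)\\j'(\ell)\end{pmatrix}
+\Pi(\lambda)\begin{pmatrix}\lambda\xi\\\Omega(\ell)\end{pmatrix},
\end{equation}
where the matrix $\Pi$ is analytic and bounded in a fixed disk about $0$. For
the real front we have $(y'\tr'-y\tr'')'=\lambda y\tr'$ and
$\kappa'=\tr^2\Omega$. Integrating these identities gives
\[
\Pi=\operatorname{diag}(\pi_1,-\pi_2)+o(1),\qquad
\pi_1=\frac1{|\tR|}\int_0^\infty\tr'^2,\qquad\pi_2=\int_0^\infty\tr^2 .
\]
Differentiate at $\lambda=0$ the decaying solution with $\xi=0$ and constant
$\theta(\ell)$. We see that \eqref{outer}, with $\lambda=0$ and $\Omega$
constant, describes the decaying solutions of
$\call v=(1+\alpha_0^2)\Omega\,iU$. In particular,
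\begin{equation}\label{Pi0}
\Pi(0)\begin{pmatrix}0\\\Omega\end{pmatrix}
=\begin{pmatrix}dR(\dot\Lambda)\\dJ(\dot\Lambda)\end{pmatrix}
\quad\text{when }\dot\mu=0,\ \dot\omega=(1+\alpha_0^2)\Omega .
\end{equation}

The following estimate is the core of the proof. We put
$\|f\|^2=\int W|f|^2$, so that $|f|_\loc\lesssim\|f\|$. We set $Y_*=n/W$ in
the even case and $Y_*=s/W$ in the odd case.

\begin{lemma}\label{lem:core}
Problem \eqref{ev}, \eqref{parity}, with $y(\ell)=0$ and
$\kappa(\ell)=\Pi_{22}\Omega(\ell)+g_4$, has a unique solution. If
$\sigma=\ve\|g_1\|+\|g_2\|+Z^{1/2}\|g_3\|+|g_4|$, then
\[
|\Omega(\ell)|\lesssim\sigma,\qquad
\Bigl|y'(\ell)-\int Y_*g_1\Bigr|\lesssim\sigma+|\lambda|\,\|g_1\| .
\]
\end{lemma}

\begin{proof}
Put $\hk=I/W$. By \eqref{flux},
\begin{align}
Ty&=a\hk+\lambda y+\alpha_0r\Omega+g_1,\label{c1}\\
I'/W&=\rho\Omega+O(\ve^2)|\Omega|+O(\ve)(|\lambda y|+|g_1|)+g_2,\label{c2}\\
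\Omega'&=\lambda\hk/\rho+O(\ve|\lambda|)(|y|+|y'|)+g_3.\label{c3}
\end{align}
Since $W'/W=O(\ve^2)$, Lemma~\ref{lem:green} and Schur's test give
\begin{equation}\label{c4}
\|y\|+\|y'\|\lesssim\ve\|\hk\|+\ve\|\Omega\|+\|g_1\|,\qquad
|y|_\loc\lesssim\ve|\hk|_\loc+\ve|\Omega|_\loc+|g_1|_\loc .
\end{equation}

Integrate $(I\bar\Omega)'$ over $[0,\ell]$. The term at $0$ vanishes for both
parities, and $I(\ell)=\kappa(\ell)$. The principal terms are
\[
\pi_2|\Omega(\ell)|^2+\|r\Omega\|^2+\bar\lambda\|\hk/r\|^2 .
\]
As $\Re\lambda\ge0$, the modulus of this sum is at least $1/\sqrt2$ times the
sum of the moduli. Absorbing the other terms with \eqref{c4}, we find
\begin{equation}\label{c5}
|\Omega(\ell)|^2+\|\Omega\|^2+|\lambda|\,\|\hk\|^2\lesssim
\bigl(\ve\|g_1\|+\|g_2\|+|g_4|\bigr)^2+\|g_3\|\,\|\hk\| .
\end{equation}
If all the $g_i$ vanish, then $\Omega=0$. Also $\hk=0$, by \eqref{c5} if
$\lambda\ne0$ and by \eqref{c2} if $\lambda=0$. Hence $y=0$. This proves
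uniqueness, and therefore existence.

We claim that $|\Omega(\ell)|+|\Omega|_\loc\lesssim\sigma$. If $g_3=0$, this
follows from \eqref{c5}. By linearity it remains to treat the case where only
$g_3$ is nonzero. Then \eqref{c5} and \eqref{c4} give
\[
|\lambda|\bigl(\|\hk\|+\|\Omega\|+\|y\|+\|y'\|\bigr)\lesssim\|g_3\| .
\]
By \eqref{c3}, $\int|\Omega'|\le Z^{1/2}\|\Omega'\|\lesssim\sigma$. In the
odd case $\Omega(0)=0$, and the claim follows. In the even case $I(0)=0$, and
integrating \eqref{c2} gives
\[
\Pi_{22}\Omega(\ell)=(1+o(1))N\Omega(\ell)+O\bigl(N\sigma+N^{1/2}\|g_3\|\bigr).
\]
So $|\Omega(\ell)|\lesssim\sigma$, and the claim follows again.

Finally, integrate \eqref{c2} from $\ell$. This gives
$|\hk|_\loc\lesssim\sigma+\ve|y|_\loc$. With \eqref{c4} we get
$|\hk|_\loc\lesssim\sigma$ and $|y|_\loc\lesssim\sigma+\|g_1\|$. Green's
formula $y'(\ell)=\int Y_*Ty$ and \eqref{c1} conclude the proof.
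\end{proof}

By Lemma~\ref{lem:core}, for each parity there is a unique solution
$(y_\lambda,\kappa_\lambda,\Omega_\lambda)$ of \eqref{ev}, \eqref{parity},
with all $g_i=0$, which satisfies $y(\ell)=R$ and the second row of
\eqref{outer} with $\xi=1$. The defect in the first row is
\[
\cald(\lambda)=y_\lambda'(\ell)-r''(\ell)-\lambda\Pi_{11}
-\Pi_{12}\Omega_\lambda(\ell).
\]
It is analytic in a neighborhood of a closed half-disk
$\{\Re\lambda\ge0,\ |\lambda|\le\lambda_0\}$, with $\lambda_0$ fixed, and it
is real for real $\lambda$. By the same lemma, an eigenfunction with
$\lambda\ne0$ has $\xi\ne0$. So the nonzero eigenvalues of each parity in
this half-disk are the zeros of $\cald$, and they are geometrically simple.

\begin{lemma}\label{lem:evans}
For both parities,
\begin{equation}\label{D}
\cald(\lambda)=\cald(0)-\bigl(\tfrac12c_0+o(1)\bigr)\lambda .
\end{equation}
In the odd case $\cald(0)=0$. In the even case
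$\cald(0)=(c_0+o(1))\dot\mu$.
\end{lemma}

\begin{proof}
In the odd case $(y_0,\kappa_0,\Omega_0)=(r',j',0)$, so $\cald(0)=0$.

In the even case $\Omega_0$ is constant. By \eqref{Pi0}, the pair
$(r'-y_0,j'-\kappa_0)$ satisfies the hypotheses of Lemma~\ref{lem:two}, with
$(\dot\mu,\dot\omega)$ replaced by $(0,\varpi)$, where
$\varpi=-(1+\alpha_0^2)\Omega_0$. The only nonzero source is
$g_3=-\cald(0)$. Hence
\[
G\varpi=Y(0)d-\cald(0),\qquad N_*\varpi=-h .
\]
Comparison with \eqref{tangent} gives $\cald(0)=(c-GG_*/N_*)\dot\mu$.

For both parities we have $|\Omega_0|\lesssim|h|/N$, and the flux of
$(y_0,\kappa_0)$ is $O(|h|)$. Therefore
\[
y_0=RWY_*+y_1,\qquad\|y_1\|+\|y_1'\|\lesssim|h|Z^{1/2}=o(1).
\]
Let $(y,\kappa,\Omega)$ be the difference of the solutions at $\lambda$ and
at $0$, divided by $\lambda$. It solves the problem of Lemma~\ref{lem:core}
with
\[
g_1=y_0,\quad g_2=-\alpha_0ry_0,\quad g_3=\kappa_0/\rho-ay_0,\quad
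g_4=\Pi_{21}+O(|\Omega_0|)=o(1).
\]
Expressing $\kappa_0$ through the flux, we split $g_3=g_3^\flat+g_3^\sharp$,
with
\[
|g_3^\flat|\lesssim\ve e^{-1.9z},\qquad\|g_3^\sharp\|\lesssim|h|Z^{1/2}.
\]
Subtract $\int_0^xg_3^\flat=O(\ve e^{-1.9z})$ from $\Omega$. This removes
$g_3^\flat$, preserves \eqref{parity}, and changes $g_1$, $g_2$ and $g_4$ by
$O(\ve)$ in norm. After this change, $\sigma\lesssim o(1)+|h|Z=o(1)$.

Lemma~\ref{lem:core} and \eqref{limits} now give $\Omega(\ell)=o(1)$ and
\[
y'(\ell)=\int Y_*y_0+o(1)=-\frac1{|\tR|}\int_{-\infty}^0\tr'^2+o(1).
\]
Thus
\[
\frac{\cald(\lambda)-\cald(0)}\lambda=y'(\ell)-\pi_1+o(1)
=-\frac1{|\tR|}\int_{\Er}\tr'^2+o(1).
\]
Since $\int_\Er\tr'^2=1/4$, this is \eqref{D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By Lemma~\ref{lem:narrow}, we may assume that the pulse is wide. Fix
$\lambda_0$ so that the error in \eqref{D} is at most $c_0|\lambda|/10$ in
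the half-disk. Then take $\ve+1/\ell$ so small that Lemma~\ref{lem:small}
confines to $|\lambda|<\lambda_0$ all eigenvalues with $\Re\lambda\ge0$.

If $\cald(0)\le0$, \eqref{D} shows that $\cald$ has no zero $\lambda\ne0$
with $\Re\lambda\ge0$. This covers the odd case, and the even case when
$\dot\mu\le0$. So (ii) holds.

If $\dot\mu>0$, then $0<\cald(0)=o(1)$ in the even case. On the boundary of
the half-disk, compare $\cald$ with $\cald(0)-c_0\lambda/2$. By Rouch\'e's
theorem $\cald$ has exactly one zero, which is simple and hence real. Suppose
that the corresponding eigenfunction had a generalized eigenvector. We may
normalize the latter by $y(\ell)=0$. It then solves the $\lambda$-derivative
of \eqref{ev}, \eqref{parity} and of both rows of \eqref{outer}. By the
uniqueness in Lemma~\ref{lem:core}, this gives $\cald'(\lambda)=0$, which is
false. So (i) holds.

Consider now $\lambda=0$. An odd element of the kernel has
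$(y,\kappa)=\xi(r',j')$ by Lemma~\ref{lem:core}, so it is a multiple of $U'$.
Since $\cald'(0)\ne0$, the argument just given excludes a generalized
eigenvector. Next, let $v$ be even with $\call v=(1+\alpha_0^2)\Omega\,iU$,
where $\Omega$ is a constant. Then
$(y,\kappa,\Omega)=\xi(y_0,\kappa_0,\Omega_0)$ and $\xi\cald(0)=0$. If
$\dot\mu\ne0$, we get $\xi=0$. Hence $\Omega=0$, and $v$ is a multiple of
$iU$. So $0$ is semisimple and double.

For the last assertion we use the following result
\cite[Chapter 5, Exercise 6]{He}. Suppose that a semilinear parabolic
equation has a smooth manifold of equilibria. Suppose that, at one of them,
$0$ is a semisimple eigenvalue whose eigenspace is the tangent space, and the
rest of the spectrum lies in $\Re\lambda\le-\delta<0$. Then nearby solutions
converge exponentially to a point of the manifold. We apply this in $H^1$, in
the rotating frame, to the manifold $\{e^{i\phi_0}U(\cdot-x_0)\}$.
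\end{proof}

\section{The simplified equation}\label{sec:simple}

Let $\alpha_0=\alpha_2=0$. By conjugation we may assume $\alpha_1=\ve>0$.
Then $F_2=\omega-4\ve\rho$, $\tilde q=-2\ve$ and $\chi=2\pi^2\ve^2/3$.

\begin{lemma}\label{lem:sink}
For a wide pulse, $W$ is nondecreasing and $Z\gtrsim\ell e^{c\ve^2\ell}$,
with an absolute constant $c>0$.
\end{lemma}

\begin{proof}
The function $F_2(\rho(x))$ increases on $x>0$, and $j(0)=j(\infty)=0$. Hence
$j<0$ on $(0,\infty)$. On $[0,\ell]$ we have $-b\asymp\ve$. By \eqref{adj}
and the maximum principle, $E\ge0$, and $E\gtrsim\ve W$ for $z\ge1$. So
$W'=-aE\ge0$, and $Z(x)$ is concave.

By \eqref{j} and \eqref{NZ}, it follows that $j\le-\ve/2$ on
$[\ell/2,3\ell/4]$. On this interval $W'/W\gtrsim\ve^2$. Thus
$1/W\ge e^{c\ve^2\ell}$ on $[0,\ell/2]$.
\end{proof}

\begin{lemma}\label{lem:front}
We have $\mu_\infty=1-4\ve^2$.
\end{lemma}

\begin{proof}
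Fix $\ve$ and let $\ell\to\infty$ along a sequence for which $\Lambda$
converges. The limit $(r,j)(X)$ is defined on $\Er$, is bounded, and has
$r'\le0$. By Lemma~\ref{lem:sink} and \eqref{NZ}, $h\to0$. So \eqref{j} gives
$|j'|\lesssim\ve(|r'|+|r''|)$ for $X\le0$, and there
\[
r'''=Vr'+O(\ve^2)(|r'|+|r''|).
\]
A zero of $r'$ would be double and would force $r'\equiv0$. So $r'<0$, and
$\zeta=r''/r'$ solves $\zeta'=V-\zeta^2+O(\ve^2)(1+|\zeta|)$. If $\zeta>2.1$
somewhere, then $\zeta$ blows up backwards. If $\zeta<1.9$ somewhere, then
$r'$ is unbounded at $-\infty$. Hence $1.9\le\zeta\le2.1$ for $X\le0$.

It follows that $(\rho,q)$ tends at $-\infty$ to an equilibrium
$(\rho_+,q_+)$, so that $F_2(\rho_+)=F_1(\rho_+)+q_+^2=0$. It also follows
that
\[
-r'/r=(\rho_+-\rho)P(\rho),\qquad\tfrac12\le P\le2\quad\text{on }(0,\rho_+).
\]
Put $\delta=\sup|P-1|$. Since $F_2=4\ve(\rho_+-\rho)$, we have
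$q=-(2\ve/\rho)\int_0^\rho d\sigma/P(\sigma)$. Therefore
$|q^2-q_+^2|\lesssim\ve^2\delta(\rho_+-\rho)$, and \eqref{energy} becomes
\[
\frac d{d\rho}\Bigl[\rho(\rho_+-\rho)^2(P^2-1)\Bigr]
=(\rho_+-\rho)\bigl(4(1-\rho_+)+O(\ve^2\delta)\bigr).
\]
Integrating over $(0,\rho_+)$ gives $1-\rho_+=O(\ve^2\delta)$. Integrating
from the nearer endpoint then gives $\delta\lesssim\ve^2\delta$. So
$\delta=0$, $\rho_+=1$ and $q_+=-2\ve$. Finally $F_1(1)+q_+^2=0$ means that
$\mu=1-4\ve^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Theorem~\ref{thm:fold} and Lemma~\ref{lem:front}, $\mu(M)$ increases from
$0$ to $\mu_c=\mu(M_c)$, and then decreases to $1-4\ve^2$. Moreover
\[
\mu_c-1+4\ve^2\sim\frac{4\pi^2\ve^2}{3\ln(1/\ve)} .
\]
Put $\nu_c=1-\mu_c$. The number of pulses and their stability are given by
Theorems~\ref{thm:branch} and~\ref{thm:stab}.

For $M\ge\ve^{-2}$ we have $N\gtrsim\ve^{-2}$. So \eqref{slope} and
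Lemma~\ref{lem:sink} give $0<-\dot\mu\lesssim\ve^6e^{-c\ve^2\ell}$. The last
assertion follows by integration.
\end{proof}

\section{Appendix. Green functions on a long interval}

\begin{lemma}\label{lem:green}
Let $T=\partial^2+P\partial-Q$ on $[0,\ell]$, $\ell\ge1$, where $P$ and $Q$
are real and continuous, $|P|\le1/100$ and $|Q-4|\le1/8$. Let $n,s,w$ solve
$Ty=0$ with
\[
n'(0)=s(0)=w(\ell)=0,\qquad n(\ell)=s(\ell)=w(0)=1 .
\]
\begin{enumerate}
\item[(i)] These functions are positive on $(0,\ell)$, $s'(0)\asymp n(0)$,
and $-w'(0)\asymp1$. With $k=1.9$,
\[
|n|+|n'|+|s|+|s'|\lesssim e^{-k(\ell-x)},\qquad|w|+|w'|\lesssim e^{-kx}.
\]
Consider the Green functions of $T$ for the conditions $y(\ell)=0$ and either
$y'(0)=0$ or $y(0)=0$. They are negative, and together with their
$x$-derivatives they are $O(e^{-k|x-x'|})$.
\item[(ii)] If $\|P\|_{L^1}+\|Q-k^2\|_{L^1}\lesssim1$ for some
$k\in[1.9,2.1]$, the same bounds hold with this $k$, and
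$n(0)\asymp e^{-k\ell}$.
\item[(iii)] Suppose that $P\to0$ and $Q\to Q_\infty$ locally uniformly
around a point whose distance to $0$ tends to infinity. Then $n'/n$ and
$s'/s$ converge there to the logarithmic derivative of the solution of
$y''=Q_\infty y$ which decays at $-\infty$. The symmetric statement holds for
$w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The logarithmic derivative of a solution satisfies
$\zeta'=Q-P\zeta-\zeta^2$. It starts from $0$ for $n$, and from $+\infty$ for
$s$. In both cases it stays positive, enters $[1.9,2.1]$ within a bounded
distance, and remains there. Two such solutions approach each other
exponentially, since
\[
(\zeta_1-\zeta_2)'=-(P+\zeta_1+\zeta_2)(\zeta_1-\zeta_2).
\]
This gives $s'(0)\asymp n(0)$, and also (iii). The same argument, from $\ell$
backwards, applies to $w$.

The first Green function is
\[
-\frac{n(\min(x,x'))\,w(\max(x,x'))}{(n'w-nw')(x')},
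\]
and the second is obtained by replacing $n$ with $s$. The two terms of the
denominator have the same sign, so (i) follows. For (ii), we have
$(\zeta-k)'=-(\zeta+k)(\zeta-k)+Q-k^2-P\zeta$, which gives
$\int_1^\ell|\zeta-k|\lesssim1$.
\end{proof}

\end{document}
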